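\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title{Tur\'an numbers of hypergraph blow-ups of even cycles and subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $(a,b)$-blow-up $G(a,b)$ of a bipartite graph $G$ is the $(a+b)$-uniform hypergraph obtained by replacing the vertices on one side of $G$ with sets of size $a$ and those on the other side with sets of size $b$. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete left open the asymptotics of its Tur\'an number when $G$ is an even cycle of length at least six. We show that $\ex(n,C_{2k}(a,b))=(k-1+o(1))\binom{n}{r-1}$ for every $k\geq 3$ and all $a,b\geq 2$ with $r=a+b\geq 5$. The error term saves a power of $n$.

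For the same block sizes, we also determine the asymptotics whenever $G$ is a bipartite graph obtained from a multigraph by replacing each edge with a path of length $k\geq 3$. This includes theta graphs and subdivisions of cliques. The proof combines a bound on degenerate closed walks with a lemma about supermodular functions, which tells us how to split the edges of the host hypergraph into blocks.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or $r$-graph) $F$, let $\ex(n,F)$ denote the largest number of edges in an $n$-vertex $r$-graph containing no copy of $F$. We study this function for hypergraphs built from sparse bipartite graphs, beginning with cycles.

\subsection{Blow-ups of even cycles}

Let $G$ be a connected bipartite graph with parts $U$ and $V$, let $a$ and $b$ be positive integers and let $r=a+b$. Assign a set of size $a$ to each vertex of $U$ and a set of size $b$ to each vertex of $V$, all pairwise disjoint. We call these sets \emph{blocks}. The \emph{$(a,b)$-blow-up} $G(a,b)$ is the $r$-graph whose edges are the unions of two blocks corresponding to adjacent vertices. We do not assume that $a\leq b$.

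There is a standard lower bound. Write $\sigma(G)=\min(|U|,|V|)$, fix a set $S$ of $\sigma(G)-1$ vertices, and take all $r$-sets with exactly one vertex in $S$. In a copy of $G(a,b)$, any two adjacent blocks would contain exactly one vertex of $S$ between them. Since $G$ is connected, $S$ would then meet every block on one of the two sides, and it is too small for that. Hence
\begin{equation}\label{eq:lower}
\ex(n,G(a,b))\geq (\sigma(G)-1)\binom{n-\sigma(G)+1}{r-1}.
\end{equation}

Blow-ups of the $4$-cycle have a long history. Forbidding $C_4(a,b)$ for all $a+b=r$ at once amounts to requiring that different pairs of disjoint edges have different unions. This is a problem of Erd\H os, for which F\"uredi \cite{Fu84} proved an upper bound of $3.5\binom{n}{r-1}$. After improvements by Mubayi and Verstra\"ete \cite{MV04} and by Pikhurko and Verstra\"ete \cite{PV09}, the problem was recently resolved for $r\geq 4$ by Huang, Ma and Yang \cite{HMY26}. Blow-ups of complete bipartite graphs in which one side has blocks of size one were studied in \cite{MV04} and by Brada\v c, Gishboliner, Janzer and Sudakov \cite{BGJS23}.

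The general notion of an $(a,b)$-blow-up is due to F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV23}, who showed that \eqref{eq:lower} is asymptotically tight for many trees. They pointed out that for even cycles of length at least six only the order of magnitude was known, through unpublished work of Jiang and Liu, and that the asymptotics were open. We determine the asymptotics for all these cycles and all block sizes except $\min(a,b)=1$ and $a=b=2$.

\begin{theorem}\label{thm:cycles}
Let $k\geq 3$ and $a,b\geq 2$ be integers with $r=a+b\geq 5$. Then there is some $\delta>0$ such that
$$\ex(n,C_{2k}(a,b))=(k-1)\binom{n}{r-1}+O(n^{r-1-\delta}).$$
\end{theorem}

\subsection{Blow-ups of subdivisions}

The \emph{$(k-1)$-subdivision} of a loopless multigraph is obtained by replacing its edges with internally vertex-disjoint paths of length $k$. The original vertices are called \emph{branch vertices}. The ordinary Tur\'an numbers of these graphs were studied by Conlon, Janzer and Lee \cite{CJL21}, among others. Since $C_{2k}$ is the $(k-1)$-subdivision of a double edge, Theorem \ref{thm:cycles} is a special case of the following result.

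\begin{theorem}\label{thm:subdivisions}
Let $k\geq 3$ and $a,b\geq 2$ be integers with $r=a+b\geq 5$. Let $G$ be a connected bipartite graph with at least one edge which is the $(k-1)$-subdivision of a loopless multigraph. Then there is some $\delta>0$ such that
$$\ex(n,G(a,b))=(\sigma(G)-1)\binom{n}{r-1}+O(n^{r-1-\delta}).$$
\end{theorem}

The allowed block sizes do not depend on $G$. For instance, for the theta graph consisting of $t\geq 2$ paths of length three the coefficient of $\binom{n}{r-1}$ is $t$, and for the $3$-subdivision of $K_t$ with $t\geq 3$ it is $\binom{t+1}{2}-1$.

Most of the work goes into showing that a $G(a,b)$-free $r$-graph with nearly $n^{r-1}$ edges has a vertex of very large degree.

\begin{theorem}\label{thm:degree}
Let $a$, $b$, $r$ and $G$ be as in Theorem \ref{thm:subdivisions}. For every $\eta>0$ there are $\delta>0$ and $n_0$ with the following property. If $H$ is an $r$-graph on $n\geq n_0$ vertices with $e(H)\geq n^{r-1-\delta}$ and $\Delta(H)\leq n^{-\eta}e(H)$, then $H$ contains $G(a,b)$.
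\end{theorem}

Theorem \ref{thm:degree} is false for the block sizes that we have excluded, as we explain in Section~\ref{sec:remarks}.

\subsection{Overview of the proof}

To prove Theorem \ref{thm:degree}, we first pass to an $r$-partite subhypergraph in which the degree of a set of vertices depends, up to a factor $n^{o(1)}$, only on which vertex classes it meets. Any split of the $r$ classes into $a$ and $b$ classes defines an auxiliary bipartite graph. Its vertices are $a$-sets and $b$-sets, and two of them are adjacent if their union is an edge. We need a copy of $G$ in this graph whose vertices are pairwise disjoint sets.

To count closed walks containing two intersecting sets, we use a spectral form of an inequality of Janzer \cite{Ja23}. The resulting bound is useful only if no single vertex of a block is too strongly constrained by an adjacent block, and this may fail for a given split. The main new step is to show that the split can be chosen well. The degrees are encoded by a supermodular function on the subsets of $\{1,\dots,r\}$, and we prove that either some split satisfies the required inequalities strictly, or the function has a very specific form. In the latter case we gain a power of $n$ by comparing the auxiliary graph with a second one, in which one vertex class is forgotten.

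\medskip

The paper is structured as follows. Section \ref{sec:key} contains the bound on degenerate closed walks, and Section \ref{sec:regular} applies it to regular hypergraphs. The split is chosen in Section \ref{sec:split}. Theorems~\ref{thm:degree} and \ref{thm:subdivisions} are proved in Section \ref{sec:proofs}, and Section \ref{sec:remarks} discusses what remains open.

\medskip

\textbf{Notation.} We write $[r]=\{1,\dots,r\}$, and abbreviate $J\cup\{x\}$ and $J\setminus\{x\}$ to $J+x$ and $J-x$. The \emph{degree} of a set of vertices is the number of edges containing it, and $\Delta(H)$ is the largest degree of a single vertex. Walks are sequences of vertices, so a closed walk has a specified starting point and direction. For a positive semidefinite matrix $M$, its largest eigenvalue is denoted by $\|M\|$. If the entries of $M$ are non-negative, then $\|M\|$ lies between its smallest and largest row sums.

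\section{The key lemma}\label{sec:key}

We will use H\"older's inequality for traces (see \cite[Chapter IV]{Bh97}): if $M$ and $N$ are positive semidefinite and $k>1$, then
\begin{equation}\label{eq:holder}
\tr(MN)\leq (\tr M^k)^{1/k}\big(\tr N^{k/(k-1)}\big)^{1-1/k}.
\end{equation}

Let $\Gamma$ be a bipartite graph with parts $P$ and $Q$. Its \emph{codegree matrix on $Q$} is the positive semidefinite matrix $K$ in which $K(q,q')$ is the number of common neighbours of $q,q'\in Q$. Thus $\tr K^k$ counts the closed walks of length $2k$ starting in $Q$. Given a colouring $\chi$ of $Q$, let $D_c$ be the diagonal $0$--$1$ matrix of the colour class $c$, and set
$$K_\chi=\sum_c D_cKD_c.$$
This matrix is also positive semidefinite. It is obtained from $K$ by keeping only the entries with $\chi(q)=\chi(q')$.

The next lemma is a spectral variant of the key lemma in \cite{Ja23}. Related variants were given by Janzer and Sudakov \cite{JS24} and by Kim, Lee, Liu and Tran \cite{KLLT24}. We state it in terms of $K_\chi$ because we will need two different estimates for this matrix.

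\begin{lemma}\label{lem:key}
Let $k\geq 2$. The number of closed walks $(q_1,p_1,\dots,q_k,p_k)$ in $\Gamma$ with $q_1\in Q$ such that $\chi(q_i)=\chi(q_j)$ for some $i\neq j$ is at most
$$k^2(\tr K_\chi^k)^{1/k}(\tr K^k)^{1-1/k}.$$
\end{lemma}

\begin{proof}
Fix $i<j$ and let $s=j-i$. The number of closed walks with $\chi(q_i)=\chi(q_j)$ is
$$f(s)=\sum_c\tr(D_cK^sD_cK^{k-s}).$$
Let $(\phi_\alpha)$ be an orthonormal basis of eigenvectors of $K$, with eigenvalues $\lambda_\alpha\geq 0$. Then
$$f(s)=\sum_{\alpha,\beta}w_{\alpha\beta}\,\lambda_\alpha^s\lambda_\beta^{k-s},\qquad\text{where}\quad w_{\alpha\beta}=\sum_c\langle\phi_\alpha,D_c\phi_\beta\rangle^2.$$
The weights $w_{\alpha\beta}$ are non-negative and symmetric. For $\lambda,\mu\geq 0$ and $1\leq s\leq k-1$, we have $\lambda^s\mu^{k-s}+\lambda^{k-s}\mu^s\leq\lambda\mu^{k-1}+\lambda^{k-1}\mu$. Therefore $f(s)\leq f(1)=\tr(K_\chi K^{k-1})$. Now apply \eqref{eq:holder} and sum over $i<j$.
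\end{proof}

\section{Regular hypergraphs}\label{sec:regular}

We will prove Theorem \ref{thm:degree} by contradiction, so it is convenient to work with a sequence of hypergraphs $H_n$, where $H_n$ has at most $n$ vertices and $n$ runs through an infinite set of integers. All $o(1)$ terms refer to $n\to\infty$ and are uniform over the vertices and edges involved.

\subsection{Regularisation}

Let $H$ be an $r$-partite $r$-graph with classes $V_1,\dots,V_r$. For $J\subseteq[r]$, a \emph{$J$-face} is the intersection of an edge with $\bigcup_{i\in J}V_i$.

\begin{definition}
Let $h$ be a real function on the subsets of $[r]$ with $h(\emptyset)=0$. A sequence of non-empty $r$-partite $r$-graphs $H_n$ is \emph{$h$-regular} if, for every $J\subseteq[r]$, every $J$-face of $H_n$ has degree $n^{h([r])-h(J)+o(1)}$.
\end{definition}

The following routine lemma takes the place of F\"uredi's intersection semilattice lemma \cite{Fu83}, which is the usual starting point for problems of this kind.

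\begin{lemma}\label{lem:regularise}
Given any sequence of non-empty $r$-graphs $H_n$, we can pass to a subsequence and find $r$-partite subhypergraphs $H'_n\subseteq H_n$ which are $h$-regular for some $h$ and satisfy $e(H'_n)\geq n^{-o(1)}e(H_n)$.
\end{lemma}

\begin{proof}
Take an $r$-partite $H^1\subseteq H_n$ with $e(H^1)\geq \frac{r!}{r^r}e(H_n)$. The \emph{type} of an edge of $H^1$ is the vector $(d_J)_{J\subseteq[r]}$ of powers of two such that the $J$-face of the edge has degree in $[d_J,2d_J)$ in $H^1$. There are at most $L=(r\log_2n+1)^{2^r}$ types. Let $H^2$ consist of the edges of the most common type $(d_J)$. Then $e(H^2)\geq e(H^1)/L$, and $H^2$ has at most $e(H^1)/d_J$ different $J$-faces.

As long as some $J$-face has positive degree less than $d_J/(2^{r+1}L)$ in the current hypergraph, delete all edges containing it. Each face is used at most once, so we delete at most $e(H^1)/(2L)\leq e(H^2)/2$ edges. In the remaining hypergraph $H'_n$, every $J$-face has degree $d_Jn^{o(1)}$. Pass to a subsequence along which $\log_nd_J$ tends to a limit $g(J)$ for each $J$, and set $h(J)=g(\emptyset)-g(J)$. As $g([r])=0$, the sequence is $h$-regular.
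\end{proof}

In an $h$-regular sequence, for $J\subseteq J'$, every $J$-face lies in $n^{h(J')-h(J)+o(1)}$ different $J'$-faces. In particular, there are $n^{h(J)+o(1)}$ $J$-faces and $n^{h([r])+o(1)}$ edges, and $h$ is increasing. Moreover, $h$ is submodular. Indeed, a $(J\cup J')$-face containing a given $(J\cap J')$-face is determined by its $J$-face and its $J'$-face, so $h(J\cup J')+h(J\cap J')\leq h(J)+h(J')$.

We borrow notation from information theory. For disjoint $X,Y\subseteq[r]$, let
$$h(X\mid Y)=h(X\cup Y)-h(Y)\qquad\text{and}\qquad I(X;Y)=h(X)+h(Y)-h(X\cup Y).$$
We omit the braces around singletons. By submodularity, $I(X;Y)$ is non-negative and increasing in each argument.

\subsection{Closed walks with a repeated vertex}

For a partition $[r]=X\cup Y$, let $\Gamma_n(X,Y)$ be the bipartite graph between the $X$-faces and the $Y$-faces of $H_n$ in which two faces are adjacent if their union is an edge.

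\begin{lemma}\label{lem:conflicts}
Let $k\geq 3$, let $(H_n)$ be $h$-regular, let $[r]=X\cup Y$ be a partition with $|X|,|Y|\geq 2$, and let $x\in Y$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(i)] $(k-1)\,h(x\mid X)>I(X;Y)$;
\item[(ii)] $(k-2)\,h(x\mid X)+h(x\mid[r]-x)>I(X;Y)-\frac1kI(X;Y-x)$.
\end{enumerate}
Then only an $o(1)$ proportion of the closed walks of length $2k$ in $\Gamma_n(X,Y)$ have two different positions occupied by $Y$-faces with the same vertex in $V_x$.
\end{lemma}

\begin{proof}
By rotating the walks, it suffices to consider those starting at a $Y$-face. Let $K$ be the codegree matrix on the $Y$-faces, let $Z=\tr K^k$, and colour each $Y$-face by its vertex in $V_x$. Call this colouring $\chi$. By Lemma \ref{lem:key}, it is enough to prove that $\tr K_\chi^k=o(Z)$.

Write $I=I(X;Y)$ and $\lambda=h(X\mid Y)+h(Y\mid X)=h([r])-I$. Every row of $K$ has sum $n^{\lambda+o(1)}$, so
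\begin{equation}\label{eq:Z}
Z\geq\|K\|^k=n^{k\lambda+o(1)}.
\end{equation}
A row sum of $K_\chi$ counts walks $q,p,q'$ from a given $Y$-face $q$ with $\chi(q')=\chi(q)$. There are $n^{h(X\mid Y)+o(1)}$ choices for $p$. The number of choices for $q'$ is then the degree of an $(X+x)$-face, which is $n^{h(Y\mid X)-h(x\mid X)+o(1)}$. Hence
\begin{equation}\label{eq:norm}
\|K_\chi\|\leq n^{\lambda-h(x\mid X)+o(1)}.
\end{equation}

Suppose first that (i) holds. Since $\tr K_\chi=e(H_n)=n^{\lambda+I+o(1)}$, equations \eqref{eq:norm} and \eqref{eq:Z} give
$$\tr K_\chi^k\leq\|K_\chi\|^{k-1}\tr K_\chi\leq n^{k\lambda+I-(k-1)h(x\mid X)+o(1)}=o(Z).$$

Now suppose that (ii) holds, and let $\gamma>0$ be the difference between its two sides. Put $Y'=Y-x$ and $I'=I(X;Y')$. Let $N$ be the codegree matrix of $\Gamma_n(X,Y)$ on the $X$-faces, so that $\tr N^k=Z$. Consider also the bipartite graph between the $X$-faces and the $Y'$-faces in which two faces are adjacent if their union is an $([r]-x)$-face. Let $W$ be its codegree matrix on the $X$-faces.

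The trace of $K_\chi^2$ counts closed walks $(q,p,q',p')$ with $\chi(q)=\chi(q')$. Given $p$ and $p'$, there are $N(p,p')$ choices for $q$. The face $q'$ is then determined by its $Y'$-face, for which there are at most $W(p,p')$ choices. Thus
\begin{equation}\label{eq:NW}
\tr K_\chi^2\leq\tr(NW).
\end{equation}
We have $\tr W=n^{h([r]-x)+o(1)}$, and every row of $W$ has sum $n^{h([r]-x)-I'+o(1)}$. Therefore
$$\big(\tr W^{k/(k-1)}\big)^{1-1/k}\leq\|W\|^{1/k}(\tr W)^{1-1/k}\leq n^{h([r]-x)-I'/k+o(1)}.$$
Also, $h([r]-x)=\lambda+I-h(x\mid[r]-x)$. Combining these facts with \eqref{eq:holder}, \eqref{eq:norm} and \eqref{eq:NW}, we obtain
$$\tr K_\chi^k\leq\|K_\chi\|^{k-2}\tr(NW)\leq n^{(k-1)\lambda-\gamma+o(1)}Z^{1/k}.$$
By \eqref{eq:Z}, this is at most $n^{-\gamma+o(1)}Z=o(Z)$.
\end{proof}

\section{Choosing the split}\label{sec:split}

In this section we assume that $2\leq a\leq b$ and $b\geq 3$. A \emph{split} is a partition of $[r]$ into a part of size $a$ and a part of size $b$. Our aim is to find a split for which Lemma \ref{lem:conflicts} applies to every $x\in[r]$.

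Let $T$ be an increasing function on the subsets of $[r]$ which vanishes on sets of size at most one and is supermodular, that is,
$$T(J)+T(J')\leq T(J\cup J')+T(J\cap J')\qquad\text{for all }J,J'\subseteq[r].$$
Write $\tau=T([r])$. If $X$ and $Y$ are the parts of a split, in either order, and $x\in Y$, then the \emph{gain} of the pair $(X,x)$ is $T(X+x)-T(X)$. We call $(X,x)$ a \emph{critical pair} of the split if
\begin{equation}\label{eq:critical}
T(X+x)-T(X)\geq\frac{\tau+T(X)+T(Y)}{2}.
\end{equation}

\begin{lemma}\label{lem:split}
If $\tau>0$, then one of the following holds.
\begin{enumerate}
\item[(a)] Some split has no critical pair.
\item[(b)] There are a split with parts $A$ and $B$ and distinct $u,w\in A$ such that $T(B)=0$, $T(B+u)=T(B+w)=\tau/2$, and the split has no critical pairs other than $(B,u)$ and $(B,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale $T$ so that $\tau=1$, and assume that every split has a critical pair. Call a set \emph{heavy} if it has the form $X+x$ for a critical pair $(X,x)$. A heavy set $S$ has $T(S)\geq 1/2$.

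Let $(X,x)$ be critical and let $Y=[r]\setminus X$. The sets $X+x$ and $Y$ meet only in $x$, so $T(X+x)+T(Y)\leq 1$. Together with \eqref{eq:critical}, this gives $T(X)+T(Y)\leq 1/3$. Every set of size $b$ is a part of some split, so $T\leq 1/3$ on all sets of size at most $b$. It follows that every critical pair $(X,x)$ has $|X|=b$, and every heavy set has size $b+1$.

We record two further observations. First, supermodularity and monotonicity give
\begin{equation}\label{eq:gain}
T(X+x)-T(X)\leq 1-T([r]-x)\leq 1-T(S)\qquad\text{whenever }x\notin X\cup S.
\end{equation}
Second, for any set $S$ of size $b+1$, there is a split whose parts contain $2$ and $b-1\geq 2$ elements of $S$, respectively. The heavy set given by a critical pair of this split does not contain $S$. Thus:
\begin{equation}\label{eq:avoid}
\text{no set of size $b+1$ is contained in every heavy set.}
\end{equation}

\medskip
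\noindent\textbf{Case 1.} \emph{Some critical pair $(X_0,x_0)$ has gain greater than $1/2$.}

Call $x\in[r]$ \emph{strong} if some critical pair $(X,x)$ has gain greater than $1/2$. By \eqref{eq:gain}, every heavy set contains every strong element. Let $S=X_0+x_0$. We will show that all elements of $S$ are strong, contradicting \eqref{eq:avoid}.

As $T(S)>1/2$, inequality \eqref{eq:gain} shows that every critical pair $(X,x)$ has $x\in S$. For $y\in S$, consider the split with parts $B_y=S-y$ and $A_y=[r]\setminus B_y$. A critical pair of this split is either $(B_y,y)$, or $(A_y,x)$ for some $x\in B_y$. If $(B_y,y)$ is critical, then $y$ is strong. Indeed, if $T(B_y)>0$ this follows from \eqref{eq:critical}, and otherwise the gain equals $T(S)>1/2$.

Choose $y\in X_0$ minimising $m=T(\{x_0,y\})$. We claim that $y$ is strong. If not, then $(A_y,x)$ is critical for some $x\in B_y$. The heavy set $A_y+x$ contains the strong element $x_0\in B_y$, so $x=x_0$. The $b-1$ sets $\{x_0,y'\}$ with $y'\in X_0-y$ lie in $B_y$ and meet only in $x_0$. By supermodularity, $T(B_y)\geq(b-1)m\geq 2m$. Now \eqref{eq:critical} gives $T(A_y+x_0)\geq 1/2+m$, and so
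$$T(S)+T(A_y+x_0)>1+m.$$
This contradicts supermodularity, because $S\cap(A_y+x_0)=\{x_0,y\}$. Hence $y$ is strong.

For any other $y'\in X_0$, the part $B_{y'}$ contains the two strong elements $x_0$ and $y$. No set of the form $A_{y'}+x$ contains both of them, so no such set is heavy. Therefore $(B_{y'},y')$ is critical and $y'$ is strong. This completes the proof that Case 1 cannot occur.

\medskip
\noindent\textbf{Case 2.} \emph{Every critical pair has gain exactly $1/2$.}

By \eqref{eq:critical}, $T$ vanishes on both parts of every split, and hence on all sets of size at most $b$. Every heavy set $S$ therefore has $T(S)=1/2$. By \eqref{eq:avoid}, there are at least two heavy sets.

If $S$ and $S'$ are distinct heavy sets, then $|S\cap S'|\leq b$, so $T(S\cup S')\geq 1$. If a third heavy set $S''$ were not contained in $S\cup S'$, it would meet $S\cup S'$ in at most $b$ elements, giving $T(S\cup S'\cup S'')\geq 3/2$. This is impossible. Thus any two distinct heavy sets have the same union $R$. The sets $R\setminus S$, for heavy $S$, are consequently pairwise disjoint, and they all have size $c=|R|-b-1\geq 1$.

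Suppose that $c\geq 2$. Then there are at most $r/2\leq b$ of these sets, so we can choose a split such that each part of size $b$ meets all of them. (If $a=b$, put one element of each set in each part and distribute the rest arbitrarily.) For a critical pair $(X,x)$ of this split, $X$ would meet $R\setminus(X+x)$, which is absurd.

So $c=1$. Take two heavy sets $R-u$ and $R-w$, and let $B=R\setminus\{u,w\}$ and $A=[r]\setminus B$. Then $|B|=b$, $T(B)=0$ and $T(B+u)=T(B+w)=1/2$. All heavy sets lie in $R$, so $(B,x)$ can be critical only for $x\in\{u,w\}$. If $(A,x)$ were critical, we would have $|A|=b\geq 3$ and $A\subseteq R$, whereas $A\cap R=\{u,w\}$. Hence (b) holds.
\end{proof}

We now apply this to the function which measures how far the coordinates of a typical edge are from being independent.

\begin{corollary}\label{cor:goodsplit}
Let $k\geq 3$, and let $(H_n)$ be $h$-regular with $h([r])\geq r-1$ and $h(i)>0$ for all $i\in[r]$. Then there is a split $[r]=A\cup B$ such that all but an $o(1)$ proportion of the closed walks of length $2k$ in $\Gamma_n(A,B)$ consist of $2k$ pairwise disjoint faces.
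\end{corollary}

\begin{proof}
Define $T(J)=\sum_{i\in J}h(i)-h(J)$. As $h$ is submodular, $T$ is increasing and supermodular, and it vanishes on sets of size at most one. Since $h(j)\leq 1$ for all $j$ and $h([r])\geq r-1$, we have
\begin{equation}\label{eq:tau}
\tau=T([r])\leq h(x)\qquad\text{for every }x\in[r].
\end{equation}
For a split with parts $X$ and $Y$, and for $x\in Y$,
$$I(X;Y)=\tau-T(X)-T(Y)\qquad\text{and}\qquad h(x\mid X)=h(x)-\big(T(X+x)-T(X)\big).$$

An $X$-face is always disjoint from a $Y$-face. So it suffices to find a split for which one of the conditions of Lemma \ref{lem:conflicts} holds for every $x\in[r]$, where $Y$ denotes the part containing $x$.

If $\tau=0$, then $I(X;Y)=0$ and $h(x\mid X)=h(x)>0$, so any split satisfies (i) for every $x$. Assume that $\tau>0$ and take the split provided by Lemma \ref{lem:split}. If $(X,x)$ is not critical, then by \eqref{eq:tau},
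$$h(x\mid X)>\tau-\frac{\tau+T(X)+T(Y)}{2}=\frac{I(X;Y)}{2}.$$
Since $k\geq 3$, condition (i) holds.

It remains to deal with the pairs $(B,u)$ and $(B,w)$ in alternative (b). By symmetry, consider $(B,u)$. Using \eqref{eq:tau}, we have $h(u\mid B)=h(u)-\tau/2\geq\tau/2$ and
$$h(u\mid[r]-u)=h(u)-\tau+T([r]-u)\geq T(B+w)=\tau/2.$$
Hence the left-hand side of (ii) is at least $(k-1)\tau/2\geq\tau$. On the other hand, $I(B;A)\leq\tau$ and $I(B;A-u)\geq I(B;w)=\tau/2>0$. So the right-hand side is less than $\tau$, and (ii) holds.
\end{proof}

\section{Finding blow-ups}\label{sec:proofs}

\subsection{Hypergraphs without large degrees}

To pass from closed walks to subdivisions, we sample many walks with common endpoints, as was done for theta graphs in \cite{Ja23}. We then take one vertex from each of them to be a branch vertex.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By swapping the two sides of $G$ if necessary, we may assume that $a\leq b$, and then $b\geq 3$. Suppose that the theorem fails for some $\eta>0$. Then there is a sequence of $G(a,b)$-free $r$-graphs $H_n$ with $e(H_n)\geq n^{r-1-o(1)}$ and $\Delta(H_n)\leq n^{-\eta}e(H_n)$. Apply Lemma \ref{lem:regularise}. The resulting function $h$ satisfies $h([r])\geq r-1$. A vertex of $H'_n$ has degree at most $n^{h([r])-\eta+o(1)}$, so $h(i)\geq\eta$ for all $i$.

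Let $\Gamma$ be the graph given by Corollary \ref{cor:goodsplit} for $H'_n$. One of its sides consists of $a$-sets and the other of $b$-sets. Call a closed walk of length $2k$ in $\Gamma$ \emph{good} if its faces are pairwise disjoint, and \emph{bad} otherwise. By rotation, the proportion of bad closed walks is $o(1)$ among those starting on either prescribed side.

Let $M$ be larger than the number of vertices of $G(a,b)$. Two walks of length $k$ from $p$ to $q$ form a closed walk when the first is followed by the reverse of the second. Call the pair $(p,q)$ \emph{flexible} if there are $M$ walks of length $k$ from $p$ to $q$, any two of which form a good closed walk.

\medskip
\noindent\textbf{Claim.} \emph{Let $(v_0,\dots,v_{2k-1})$ be a uniformly random closed walk starting on a prescribed side of $\Gamma$, and let $0\leq i<k$. Then $(v_i,v_{i+k})$ is flexible with probability $1-o(1)$.}

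\medskip
\noindent\emph{Proof of Claim.} Conditioned on $(v_i,v_{i+k})=(p,q)$, the two halves of the closed walk are independent uniformly random walks of length $k$ between $p$ and $q$. Suppose that they form a bad closed walk with probability less than $1/M^2$. By the union bound, $M$ independent walks then witness the flexibility of $(p,q)$ with positive probability. Hence the probability that $(v_i,v_{i+k})$ is not flexible is at most $M^2$ times the probability that the closed walk is bad, which is $o(1)$.\hfill$\Box$

\medskip

Let $G$ be the $(k-1)$-subdivision of the multigraph $G_0$. We assign a position $i_\alpha\in\{1,\dots,k-1\}$ to every $\alpha\in V(G_0)$. If $k$ is even, all branch vertices lie on the same side of $G$, and we set $i_\alpha=k/2$. If $k$ is odd, we set $i_\alpha=(k-1)/2$ on one side of $G$ and $i_\alpha=(k+1)/2$ on the other. In both cases, $i_\alpha+i_\beta=k$ for every edge $\alpha\beta$ of $G_0$. Fix a side of $\Gamma$ such that, on any walk starting there, the face in position $i_\alpha$ has the block size required for $\alpha$, for every $\alpha$. (The starting face has position $0$.)

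Choose a pair $(p,q)$, with $p$ on this side, with probability proportional to the square of the number of walks of length $k$ from $p$ to $q$. For each $\alpha\in V(G_0)$, independently choose a uniformly random walk $W_\alpha$ of length $k$ from $p$ to $q$, and let $z_\alpha$ be its face in position $i_\alpha$. For $\alpha\neq\beta$, the walks $W_\alpha$ and $W_\beta$ form a uniformly random closed walk starting on the chosen side. On this closed walk, $z_\alpha$ and $z_\beta$ occupy the distinct positions $i_\alpha$ and $2k-i_\beta$. So they are disjoint with probability $1-o(1)$. If $\alpha\beta$ is an edge of $G_0$, these positions differ by $k$, and by the Claim, $(z_\alpha,z_\beta)$ is flexible with probability $1-o(1)$.

For large $n$, we can therefore fix pairwise disjoint faces $z_\alpha$ such that $(z_\alpha,z_\beta)$ is flexible for every edge $\alpha\beta$ of $G_0$. We now embed the subdivided edges one at a time. For an edge $\alpha\beta$, we have $M$ walks from $z_\alpha$ to $z_\beta$. Each consists of pairwise disjoint faces, and interior faces of different walks are disjoint. Fewer than $M$ vertices of $H'_n$ have been used so far, and each of them lies in the interior of at most one of these walks. So the interior of one of the walks avoids all used vertices, and we take this walk. In the end we obtain a copy of $G(a,b)$ in $H_n$, a contradiction.
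\end{proof}

\subsection{The asymptotics}

We need the following classical result.

\begin{lemma}[Erd\H os \cite{Er64}]\label{lem:erdos}
Let $s\geq 2$ and $m\geq 2$, and let $K^{(s)}(m)$ be the complete $s$-partite $s$-graph with classes of size $m$. Then $\ex(n,K^{(s)}(m))=O(n^{s-1/m^{s-1}})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:subdivisions}]
The lower bound follows from \eqref{eq:lower}. For the upper bound, write $\sigma=\sigma(G)$, let $m$ be the number of vertices of $G(a,b)$, and set
$$\varepsilon=1/m^{r-2}\qquad\text{and}\qquad\eta=\frac{\varepsilon}{4(\sigma+1)}.$$
Let $\delta\leq\eta$ be a constant provided by Theorem \ref{thm:degree}. Let $n$ be large and let $H$ be a $G(a,b)$-free $r$-graph on $n$ vertices. We may assume that $e(H)\leq\sigma\binom{n}{r-1}$, since the bound proved below rules out a subhypergraph with exactly this many edges.

Let $S$ be the set of vertices of degree at least $n^{r-1-2\eta}$. Then $|S|=O(n^{2\eta})$, so $O(n^{r-2+4\eta})$ edges have at least two vertices in $S$. The edges disjoint from $S$ form an $r$-graph $H_0$ with $\Delta(H_0)<n^{r-1-2\eta}$. If $e(H_0)\geq n^{r-1-\delta}$, then $\Delta(H_0)\leq n^{-\eta}e(H_0)$, and Theorem \ref{thm:degree} gives a copy of $G(a,b)$. Hence $e(H_0)<n^{r-1-\delta}$.

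It remains to count the edges with exactly one vertex in $S$. For $S'\subseteq S$ of size $\sigma$, let $L(S')$ be the $(r-1)$-graph of those sets outside $S$ which form an edge of $H$ with every vertex of $S'$. We claim that $L(S')$ does not contain $K^{(r-1)}(m)$. Suppose that it does, and say that the smaller side of $G$ has blocks of size $a$ (the other case is symmetric). Form each of these $\sigma$ blocks from one vertex of $S'$ and one vertex from each of the first $a-1$ classes of $K^{(r-1)}(m)$. Form the blocks on the other side from one vertex of each of the remaining $b$ classes. The blocks can be chosen pairwise disjoint, and they give a copy of $G(a,b)$. This proves the claim.

By Lemma \ref{lem:erdos}, only $O(|S|^\sigma n^{r-1-\varepsilon})$ sets of size $r-1$ outside $S$ form an edge with at least $\sigma$ vertices of $S$. The number of edges with exactly one vertex in $S$ is therefore at most
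$$(\sigma-1)\binom{n}{r-1}+O(|S|^{\sigma+1}n^{r-1-\varepsilon})=(\sigma-1)\binom{n}{r-1}+O(n^{r-1-\varepsilon/2}).$$
Adding the three bounds completes the proof.
\end{proof}

Since $\sigma(C_{2k})=k$, Theorem \ref{thm:cycles} follows.

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{The excluded block sizes.} We have not determined the asymptotics when $\min(a,b)=1$ or $a=b=2$. These cases need a different argument, because Theorem \ref{thm:degree} fails for them already when $G$ is a cycle.

If $\min(a,b)=1$, then $C_{2k}(a,b)$ has two edges sharing $r-1$ vertices. It is therefore avoided by any $r$-graph in which each $(r-1)$-set has degree at most one. Such an $r$-graph can have $\Omega(n^{r-1})$ edges, and its maximum degree is $O(n^{r-2})$.

For $a=b=2$, take $\Omega(n^2)$ triples on half of the vertices, no two sharing a pair, and extend each of them by each vertex of the other half. This $4$-graph has $\Omega(n^3)$ edges and maximum degree $O(n^2)$. However an edge is split into two pairs, one of the pairs lies in its triple. Any other edge containing that pair contains the whole triple, so there is no copy of $C_{2k}(2,2)$.

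\vspace{3mm}
\noindent\textbf{Cycles of length four.} Huang, Ma and Yang \cite{HMY26} asked whether forbidding a single $C_4(a,b)$ gives the same asymptotics as forbidding all of them. Our argument does not reach this case. For $k=2$, the two sides of condition (i) in Lemma \ref{lem:conflicts} are equal for every split when $h(J)=\min(|J|,r-1)$.

\vspace{3mm}
\noindent\textbf{The exact value.} Let $m_{a,b}(N)$ be the largest number of edges in an $N$-vertex $r$-graph in which no two edges share exactly $0$, $a$ or $b$ vertices. Take all $r$-sets meeting a fixed set of $k-1$ vertices, and place such an $r$-graph on the remaining vertices. The fixed set can meet at most $2k-2$ edges of a copy of $C_{2k}(a,b)$, and any two of the other edges would have a forbidden intersection. So this construction is $C_{2k}(a,b)$-free. It would be interesting to know whether it is optimal.

\begin{question}
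Let $k$, $a$ and $b$ be as in Theorem \ref{thm:cycles}. Is it true that, for all sufficiently large $n$,
$$\ex(n,C_{2k}(a,b))=\binom{n}{r}-\binom{n-k+1}{r}+m_{a,b}(n-k+1)\,?$$
\end{question}

\end{document}
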